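\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sei}{Sei}

\title[A categorification of the full braid-like bracket]{A categorification of the full braid-like bracket which detects trivial diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Audoux and Fiedler refined the Kauffman bracket to an invariant of braid-like isotopy with values in configurations of circles. They categorified the specialisation which only counts the circles, and asked whether the full bracket can be categorified. We construct such a categorification over the integers. It has a spectral sequence converging to their homology. For a diagram with $\ell$ components its rank is at least $2^\ell$, with equality if and only if all crossings can be removed by braid-like moves. Their homology and the full bracket, even taken together, do not detect this property.
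\end{abstract}

\maketitle

\section{Introduction}

Two oriented link diagrams in the plane are \emph{braid-like isotopic} when one passes from the first to the second by planar isotopies and by Reidemeister moves of types $II$ and $III$ whose strands are oriented as in a braid. These moves preserve the Seifert circles, so the relation is much finer than isotopy in $3$--space.

Audoux and Fiedler \cite{AF} found a refinement $\langle\,.\,\rangle_{br}$ of the Kauffman bracket adapted to this relation. It records how certain circles of each state are nested in the plane. They also built a Khovanov homology for the lightened bracket, in which only the number of these circles is kept, and they left the following problem open.

\begin{question}[Audoux--Fiedler]
Does the full bracket $\langle\,.\,\rangle_{br}$ admit a categorification?
\end{question}

Our first result is that it does. We attach an index to each face of a diagram and puncture the faces of non-zero index. The complex of Asaeda, Przytycki and Sikora \cite{APS} in this punctured plane turns out to be graded by configurations of circles. Its homology is a braid-like invariant, although the number of punctures is not.

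Our second result is that the new homology recognises the diagrams which are braid-like isotopic to a diagram without crossings. This fails for both invariants of \cite{AF}. For closed braids, the result is essentially the theorem of Baldwin and Grigsby \cite{BG} that annular Khovanov homology detects the trivial braid. We reduce the general case to theirs by splitting a train track which carries the diagram. A theorem of Khovanov and Seidel \cite{KS} shows that any obstruction to a splitting is visible in the homology.

Among related works, Manturov \cite{Ma} studied gradings of the kind used in \cite{AF} in a general setting, including those given by classes modulo $2$. Filtrations and spectral sequences relating the homologies of different surfaces appear in the papers of Queffelec and Wedrich \cite{QW} and of Winkeler \cite{Wi}. Using instantons, Li, Xie and Zhang \cite{LXZ} proved that a link in a thickened planar surface has homology of rank $2$ over $\Z/2$ only if it is isotopic to a simple curve. Our second result concerns any number of components, produces a braid-like isotopy, and uses no gauge theory. A different homological invariant of braid-like isotopy, the HOMFLY-PT homology of a diagram, was studied by Abel \cite{Ab}.

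\section{Main results}

We first recall the bracket of \cite{AF}. A state $s$ of an oriented diagram $D$ is a choice of the $A$--smoothing or the $A^{-1}$--smoothing at each crossing, and $\sigma(s)$ is the number of the former minus the number of the latter. A smoothing which does not respect the orientation leaves a \emph{break point} on each of its two arcs. A circle of $s$ has type $h$ if its number of break points is divisible by $4$, and type $d$ otherwise.

A \emph{configuration} is a finite, possibly empty, set of disjoint circles in the plane, up to ambient isotopy. It is determined by the nesting of its circles. Let $C$ be the set of configurations and $\Gamma$ the free $\Z[A,A^{-1}]$--module on $C$. Then
\[
\langle D\rangle_{br}=\sum_s A^{\sigma(s)}(-A^2-A^{-2})^{d(s)}\,c(s)\ \in\Gamma ,
\]
where $d(s)$ is the number of $d$--circles of $s$ and $c(s)$ is the configuration of its $h$--circles. We write $w(D)$ for the writhe, $\Sei(D)$ for the Seifert state and $\HH^{AF}_{i,j,k}(D)$ for the homology of \cite{AF}.

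\begin{defi}
Two circles of a configuration are \emph{parallel} if they bound an annulus containing no other circle of it. A configuration with a sign on each circle is \emph{reduced} if no two parallel circles have opposite signs. We denote by $G$ the set of reduced signed configurations, and we embed $C$ in $G$ by putting a plus sign on every circle.
\end{defi}

For $k\ge1$, let $T_k$ be the Chebyshev polynomial given by $T_k(x+x^{-1})=x^k+x^{-k}$.

\begin{defi}
A \emph{stack} of $c\in C$ is a maximal sequence of successively parallel circles. Suppose that the stacks of $c$ have $k_1,\dots,k_r$ circles, and let $c(l_1,\dots,l_r)$ be obtained by changing these numbers to $l_1,\dots,l_r\geq0$. We define $T_c\in\Gamma$ by expanding $T_{k_1}(z_1)\cdots T_{k_r}(z_r)$ and replacing $z_1^{l_1}\cdots z_r^{l_r}$ with $c(l_1,\dots,l_r)$.
\end{defi}

Since $T_c-c$ involves only configurations with fewer circles than $c$, the $T_c$ form a basis of $\Gamma$. It is the analogue of the Chebyshev bases of skein theory (see \cite{FG}).

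\begin{theo}\label{Th1}
To every oriented diagram $D$ is associated a finitely generated complex of free abelian groups $\CC(D)=\bigoplus\CC_{i,j,g}$, with $i,j\in\Z$ and $g\in G$, whose differential lowers $i$ by one and preserves $j$ and $g$. Its homology $\HH(D)=\bigoplus\HH_{i,j,g}(D)$ is invariant under braid-like isotopies and under reversal of the whole orientation. Moreover:
\begin{enumerate}
\item it categorifies the full bracket, that is
\[
(-A)^{-3w(D)}\langle D\rangle_{br}=\sum_{i,j\in\Z}\ \sum_{c\in C}(-1)^i(-A^2)^j\,\rk\HH_{i,j,c}(D)\ T_c\,;
\]
\item there are spectral sequences from $\HH(D)$ to $\HH^{AF}(D)$ and to Khovanov homology, all of whose pages from $\HH(D)$ on are braid-like invariants; the first one preserves $j$ and $k$, where $k$ is the sum of the signs of $g$;
\item for a closed braid, $\HH(D)$ is equal to $\HH^{AF}(D)$ and to the annular homology of \cite{APS}.
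\end{enumerate}
\end{theo}

\begin{remark}
The Chebyshev basis is already implicit in \cite[Section 4.1]{AF}, where $k$ is the exponent of $x$ once each $h$--circle has been replaced by $x+x^{-1}$. One can return to the basis $C$ if desired. Writing $|c|$ for the number of circles, we have $T_c=\sum_{c'}(-1)^{(|c|-|c'|)/2}\mu_{c,c'}\,c'$ with integers $\mu_{c,c'}\ge0$. Thus the invariant groups
\[
\bigoplus_{c\in C}\HH_{i-(|c|-|c'|)/2,\,j,\,c}(D)^{\oplus\mu_{c,c'}}
\]
have as graded Euler characteristic the coefficient of $c'$ in $(-A)^{-3w(D)}\langle D\rangle_{br}$.
\end{remark}

\begin{theo}\label{Th2}
Let $D$ be an oriented diagram of a link with $\ell$ components. Then $\rk\HH(D)\geq2^\ell$, and the following are equivalent:
\begin{enumerate}
\item $D$ is braid-like isotopic to a diagram without crossings, necessarily $\Sei(D)$;
\item $\rk\HH(D)=2^\ell$;
\item $\HH_{i,j,g}(D)\otimes\Q=0$ whenever $i$ is odd.
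\end{enumerate}
\end{theo}

The refinement is needed for such a statement.

\begin{prop}\label{example}
There is a diagram $V$ of the trivial link with four components which has the same writhe, the same bracket $\langle\,.\,\rangle_{br}$ and the same homology $\HH^{AF}$ as $\Sei(V)$, while $\rk\HH(V)=48$ and $\rk\HH(\Sei(V))=16$.
\end{prop}

\begin{remark}
The homology $\HH$ is not a complete invariant, since annular Khovanov homology does not separate all conjugacy classes of braids \cite{BG}. Audoux and Fiedler also ask whether their invariants tell when $D$ represents the unknot in $3$--space. The second spectral sequence of theorem \ref{Th1} does so, because Khovanov homology detects the unknot \cite{KM}. We do not know whether the groups $\HH(D)$ alone suffice for this.
\end{remark}

\section{Proof of theorem \ref{Th1}}

\subsection{Faces and circles}

A \emph{face} of $D$ is a component of the complement of its underlying curve. Among the four corners at a crossing, the one between the two incoming edges and the one between the two outgoing edges are called \emph{break corners}. These are the places where the direction of the edges changes along the boundary of a face, so each face has an even number of them. We write $\eu$ for the Euler characteristic.

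\begin{defi}
The \emph{index} of a bounded face $f$ with $2b(f)$ break corners is $\ind f=\eu(f)-b(f)$. A circle of a state is \emph{essential} if it encloses a face of non-zero index.
\end{defi}

\begin{lemma}\label{parity}
A circle of a state has type $h$ if and only if the sum of the indices of the faces that it encloses is odd. In particular, $h$--circles are essential.
\end{lemma}

\begin{proof}
A bounded region $R$ of the complement of the state is a union of faces, joined by channels at some crossings. A smoothing which respects the orientation opens a channel between the two break corners, and these disappear. The other smoothing turns the break corners into break points, and opens a channel between the two other corners; this channel has a break point on each side. If $R$ contains $p$ channels of the first kind and $p'$ of the second, then
\[
\eu(R)=\sum_{f\subset R}\eu(f)-p-p',\qquad
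\sum_{\gamma\subset\partial R}b(\gamma)=\sum_{f\subset R}b(f)-p+p',
\]
where $2b(\gamma)$ is the number of break points of the circle $\gamma$. Now $\eu(R)$ has the parity of the number of circles in $\partial R$. Hence
\[
\sum_{f\subset R}\ind f\equiv\sum_{\gamma\subset\partial R}\big(1+b(\gamma)\big)\equiv\#\{h\text{--circles in }\partial R\}\pmod 2 .
\]
Add these congruences over the regions inside a given circle. On the right, that circle is counted once and each circle inside it twice.
\end{proof}

A finite set $P$ of points off $D$, with integer weights, is \emph{adapted} to $D$ if the total weight in each bounded face is its index and the bounded faces of index zero contain no point of $P$. Nothing is required in the unbounded face. In this situation, a circle of a state is essential if and only if it encloses a point of $P$, and it has type $h$ if and only if it encloses an odd weight.

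\begin{lemma}\label{common}
If $D$ and $D'$ differ by a braid-like move in a disc $B$, then some weighted set disjoint from $B$ is adapted to both.
\end{lemma}

\begin{proof}
Assume that $D'$ has at least as many crossings as $D$, and draw the strands in $B$ upwards. The bigon or triangle of the move has two break corners, hence index zero. So we can choose a point outside $B$ in each bounded face of $D'$ of non-zero index, and give it this index as weight. The resulting set is adapted to $D'$.

For a move of type $III$, consider the six regions of $B$ which meet $\partial B$. Before and after the move, the two lateral ones have no break corner and each of the other four has one. So corresponding faces have the same index, and the set is adapted to $D$.

A move of type $II$ cuts the face $f$ of $D$ lying between the two strands along an arc, and leaves the indices of the other faces of $D$ unchanged. We may assume that $f$ is bounded. The cut raises the Euler characteristic by one and creates two break corners, so the indices of the one or two resulting faces add up to $\ind f$. Each of them has a break corner, hence index at most zero. If $\ind f=0$, they therefore all have index zero, and $f$ contains no chosen point.
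\end{proof}

\subsection{Definition of the homology}

An \emph{enhanced state} $S$ is a state with a sign $\pm1$ on each circle. Let $\tau(S)$ be the sum of all the signs and $\tau_h(S)$ the sum over the $h$--circles. We set
\[
i(S)=\frac{\sigma(S)-w(D)}2,\qquad q(S)=\frac{\sigma(S)-3w(D)}2+\tau(S),\qquad j(S)=q(S)-\tau_h(S).
\]
The degrees of \cite{AF} are $i$, $j$ and $k=\tau_h$.

Any signed configuration can be reduced by repeatedly erasing two parallel circles of opposite signs. Two erasures of disjoint pairs commute, and two erasures of overlapping pairs give the same signed configuration. By induction on the number of circles, the final result does not depend on the choices. We let $g(S)\in G$ be the reduction of the signed configuration of the $h$--circles of $S$.

Order the crossings. Khovanov's differential $d_{Kh}$ acts on the free abelian group spanned by the enhanced states. A state $S'$ occurs in $d_{Kh}S$ when it arises from $S$ by changing one $A$--smoothing into an $A^{-1}$--smoothing, the untouched circles keep their signs, and $\tau(S')=\tau(S)+1$. Its coefficient is $(-1)^t$, where $t$ counts the $A^{-1}$--smoothed crossings after the changed one. Thus $-$ and $+$ stand for the elements $1$ and $X$ of the Frobenius algebra $\Z[X]/(X^2)$. The differential $d_{AF}$ of \cite{AF} is the part of $d_{Kh}$ which preserves $\tau_h$.

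Let $F$ be a subsurface of the plane containing $D$. A circle in $F$ is \emph{trivial} if it bounds a disc in $F$. Let $\Lambda(F)$ be the free abelian group on the isotopy classes of non-trivial unoriented circles. For any system $S$ of disjoint signed circles in $F$, let $\Psi(S)\in\Lambda(F)$ be the signed sum of its non-trivial circles and $\tau_F(S)$ the sum of their signs. When $F=\R^2\setminus P$ for a weighted set $P$, we extend $\tau_h$ to such systems by summing over the circles which enclose an odd weight.

\begin{lemma}[compare \cite{Ma,Wi}]\label{filtration}
Let $\phi$ be the map given by the Frobenius algebra for a saddle in $F$, an isotopy in $F$, or the birth or death of a small circle in $F$. If $S'$ occurs in $\phi(S)$, then $\tau_F(S')\geq\tau_F(S)$, and equality implies $\Psi(S')=\Psi(S)$. If $F=\R^2\setminus P$, we also have $\tau_h(S')\geq\tau_h(S)$.
\end{lemma}

\begin{proof}
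Only saddles need an argument. To each of the three circles involved attach a number $\eta$, equal to its sign if it belongs to $S'$ and to the opposite of its sign if it belongs to $S$. These numbers add up to $1$, so they are $1,1,-1$ in some order. The variation of $\tau_F$ is the sum of $\eta$ over the non-trivial circles. If all three circles are non-trivial, it is $1$. If one is trivial, the other two are both trivial or are isotopic. The variation is then $0$ or $2$, and when it is $0$ the element $\Psi$ does not change. Finally, one of the three enclosed weights is the sum of the other two. So zero or two of them are odd, and $\tau_h$ varies by $0$ or $2$.
\end{proof}

It follows that the part of $d_{Kh}$ which preserves $\tau_F$ is a differential and preserves $\Psi$. We denote the resulting complex and its homology by
\[
\CC(D;F)=\bigoplus_{\psi\in\Lambda(F)}\CC_\psi(D;F),\qquad \HH(D;F)=\bigoplus_{\psi\in\Lambda(F)}\HH_\psi(D;F).
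\]
Up to grading conventions, this is the construction of \cite{APS}.

\begin{defi}
We set $\CC(D)=\CC(D;\R^2\setminus P)$, where $P$ is adapted to $D$, and we grade the generators by $(i,j,g)$.
\end{defi}

This does not depend on $P$: the differential $\partial$ is the part of $d_{Kh}$ which preserves the sum of the signs of the essential circles. It lowers $i$ by one and preserves $q$. By the next lemma it also preserves $j$ and $g$.

\begin{lemma}\label{grading}
Both $g(S)$ and $\tau_h(S)$ are determined by $\Psi(S)$, through a rule which depends only on $P$.
\end{lemma}

\begin{proof}
For $Y\subset P$ of odd weight, let $n_Y$ be the sum of the signs of the circles of $S$ which enclose exactly the subset $Y$. This number is determined by $\Psi(S)$, and $\tau_h(S)=\sum n_Y$. The circles corresponding to a given $Y$ are nested. They are successively parallel in the configuration of $h$--circles, since every $h$--circle encloses a point of $P$. By erasing pairs among them, we are left with $|n_Y|$ circles with the sign of $n_Y$. For $Y\ne Y'$, the circles corresponding to $Y$ lie inside those corresponding to $Y'$ exactly when $Y\subset Y'$. So the numbers $n_Y$ determine the signed configuration obtained, and hence its reduction $g(S)$.
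\end{proof}

\subsection{Invariance under braid-like Reidemeister moves}

We use Bar-Natan's invariance theorem \cite[Theorem 1]{BN1} in the following form. If two diagrams differ by a Reidemeister move in a disc $B$, then their Khovanov complexes are homotopy equivalent, compatibly with $i$ and $q$. The chain maps and the homotopies are given by integer combinations of cobordisms composed of isotopies, births, deaths and saddles inside $B$.

\begin{lemma}[\cite{APS}]\label{surface}
A Reidemeister move of any type in a disc of $F$ induces a homotopy equivalence of the complexes $\CC(\,.\,;F)$ which preserves $i$, $q$ and $\Psi$.
\end{lemma}

\begin{proof}
By lemma \ref{filtration}, none of the above maps decreases $\tau_F$. Their parts which preserve $\tau_F$ therefore satisfy the identities of a homotopy equivalence, and these parts preserve $\Psi$.
\end{proof}

Let now $D$ and $D'$ differ by a braid-like move. Take $P$ as in lemma \ref{common} and $F=\R^2\setminus P$. Then $\CC(D)=\CC(D;F)$ and $\CC(D')=\CC(D';F)$. By lemmas \ref{surface} and \ref{grading}, these complexes are homotopy equivalent compatibly with $i$, $j$ and $g$. This proves braid-like invariance. Reversing the whole orientation changes neither the writhe, nor the break points, nor the break corners, so it does not change $\CC(D)$.

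Since $\partial$ preserves $\tau_h$, it is the part of $d_{AF}$, as well as of $d_{Kh}$, which preserves $\tau_F$. The finite filtration by $\tau_F$ thus gives the two spectral sequences of property (2). Bar-Natan's maps form a filtered homotopy equivalence for $d_{Kh}$. They do not decrease $\tau_h$ either, so their parts which preserve $\tau_h$ form a filtered homotopy equivalence for $d_{AF}$. Hence the pages are invariant.

For a closed braid, the central face has index $1$. Every other bounded face is an annulus without break corners or a disc with two of them. So the centre alone is an adapted set, the essential circles are the $h$--circles, and $g$ consists of $|k|$ concentric circles with the sign of $k$. This is property (3).

\subsection{The Euler characteristic}

Let $\Phi$ be the linear map from $\Gamma$ to the free $\Z[A,A^{-1}]$--module on $G$ which sends a configuration to the sum of its reductions over all choices of signs. Summing over the enhancements of each state, and using $\sigma\equiv w(D)\pmod2$, we get
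\begin{equation}\label{euler}
\Phi\big((-A)^{-3w(D)}\langle D\rangle_{br}\big)=\sum_S(-1)^{i(S)}(-A^2)^{j(S)}g(S)=\sum_{i,j,g}(-1)^i(-A^2)^j\rk\HH_{i,j,g}(D)\,g .
\end{equation}

Let $c$ have stacks of sizes $k_1,\dots,k_r$. For $n\in\Z^r$, let $c[n]$ be the reduction of $c(|n_1|,\dots,|n_r|)$, where the circles replacing the $t$-th stack have the sign of $n_t$. By reducing inside each stack first, we see that $\Phi(c(l_1,\dots,l_r))$ is obtained from $\prod_t(x_t+x_t^{-1})^{l_t}$ by replacing each monomial $x^n$ with $c[n]$. Consequently
\[
\Phi(T_c)=\sum c[\pm k_1,\dots,\pm k_r].
\]
No erasure takes place in these terms, and exactly one of them, namely $c$, has only plus signs. So for every $y\in\Gamma$, the coordinate of $y$ along $T_c$ is the coefficient of $c$ in $\Phi(y)$. With \eqref{euler}, this gives property (1) and completes the proof of theorem \ref{Th1}.\qed

\begin{proof}[Proof of proposition \ref{example}]
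Let $V_0$ consist of the two counterclockwise circles of radius $2$ centred at $(\pm1,0)$, one passing over the other at both crossings. It arises from two concentric circles by a braid-like move of type $II$. Let $V$ be $V_0$ together with a small circle inside each of its two crescents. Clearly $w(V)=0$.

The small circles are $h$--circles in every state and do not take part in $d_{AF}$. So $\HH^{AF}(V)$ is the homology of four circles without crossings, as is $\HH^{AF}(\Sei(V))$. In each of the three states other than $\Sei(V)$, the only $h$--circles are the small ones. With $\delta=-A^2-A^{-2}$, the coefficients of these states add up to $A^2\delta+A^{-2}\delta+\delta^2=0$. Hence $\langle V\rangle_{br}=\langle\Sei(V)\rangle_{br}$.

On the other hand, the central lens and the two small discs have index $1$, and every circle of every state encloses one of them. All circles being essential, we have $\partial=0$. The four states have $4$, $4$, $3$ and $3$ circles, so the rank of $\HH(V)$ is $48$.
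\end{proof}

\begin{remark}
The bracket itself can be refined. Let $\hat c(s)$ be the configuration of all the essential circles of $s$, each labelled by the sum of the indices that it encloses, and let $t(s)$ be the number of the other circles. The above proofs apply to labelled configurations, provided that only circles with equal labels are called parallel, that $Y$ runs over all non-empty subsets of $P$, and that $j$ is replaced by $q-\tau_F$. Thus
\[
\sum_sA^{\sigma(s)}\delta^{t(s)}\,\hat c(s)
\]
is a braid-like invariant, categorified by the same complex. It determines $\langle D\rangle_{br}$ by lemma \ref{parity}. It is strictly stronger, since for $V$ it contains a term with coefficient $A^2+A^{-2}$.
\end{remark}

\section{Proof of theorem \ref{Th2}}

From now on all complexes have coefficients in $\Q$.

\subsection{Reduction to train tracks}

For $D$ in a subsurface $F$ of the plane, consider the element
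\[
E(D;F)=\sum_S(-1)^{i(S)}x^{\Psi(S)}
\]
of the group ring of $\Lambda(F)$. The coefficient of $x^\psi$ is the Euler characteristic of $\HH_\psi(D;F)$. Orienting circles counterclockwise defines a homomorphism $\Lambda(F)\to H_1(F;\Z)$.

\begin{lemma}\label{trace}
The element $E(D;F)$ depends only on the free homotopy classes in $F$ of the components of $D$. Its image in the group ring of $H_1(F;\Z)$ is $\sum_{D'}x^{[D]-2[D']}$, where $D'$ runs over the $2^\ell$ sublinks of $D$.
\end{lemma}

\begin{proof}
The parity of $i(S)$ is that of the number of crossings smoothed against the orientation. So $E(D;F)$ is unchanged by crossing changes. It is unchanged by Reidemeister moves in $F$ by lemma \ref{surface}, and the first claim follows.

Read the sign of a circle as an orientation, plus being counterclockwise. An enhanced state is then a choice of a set of edges of $D$ to be reversed, together with a compatible smoothing at each crossing. Its homology class depends only on the set of edges. Fix this set and sum over the compatible smoothings at one crossing. If none or all of the four half-edges are reversed, we get $1$. If exactly the two half-edges of one strand are reversed, we get $-1$. If exactly one incoming half-edge and the adjacent outgoing one are reversed, both smoothings are compatible and we get $0$. In the remaining cases no smoothing is compatible. Thus only reversals of sublinks contribute. Each contributes with the sign $+1$, since a sublink crosses its complement an even number of times in the plane.
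\end{proof}

Setting $x=1$ shows that $\HH(D)$ has Euler characteristic $2^\ell$. Its rank is therefore $2^\ell$ plus twice the rank of its part with $i$ odd. This proves the inequality of theorem \ref{Th2} and the equivalence of (2) and (3). By invariance, (1) implies (3). It remains to prove that (3) implies (1).

A \emph{track} (see \cite{PH}) is a finite oriented trivalent graph smoothly embedded in the plane, such that the three half-edges at each vertex are tangent and point in the same direction. A vertex is a \emph{merge} if it has two incoming half-edges, and a \emph{fork} if it has two outgoing ones. Edges are called \emph{branches}, and closed branches without vertices are allowed. A track has a neighbourhood $N$ foliated by transverse arcs, the \emph{ties}. It \emph{carries} $D$ if $D$ lies in $N$, meets every tie, and always crosses the ties in the positive direction. The \emph{width} of a branch is the number of strands of $D$ along it.

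Along a tie, the winding number of $D$ changes by one at each strand, always in the same direction. This has two consequences. First, no region of the complement of the track lies on both sides of a branch. Second, a Seifert circle runs at most once along each branch, because the winding number is constant on its left side. So each Seifert circle follows an embedded oriented cycle of the track.

\begin{lemma}\label{track}
Every diagram $D$ is carried by a track whose neighbourhood $N$ satisfies $\CC(D;N)=\CC(D)$ as complexes graded by $i$.
\end{lemma}

\begin{proof}
Replace each crossing by a short branch from a merge to a fork. This gives a track carrying $D$. Its complementary regions correspond to the faces, and their cusps to the break corners. Consider a bounded region which is a disc with two cusps. Its boundary runs at most once along each branch, so it is an embedded cycle, made of two oriented paths from a fork to a merge. Collapse the disc by identifying these paths, without matching any of their interior vertices. We obtain a track carrying $D$, whose neighbourhood is the old one with the disc added. The other regions and their cusps are unchanged. Repeat this until the neighbourhood $N$ contains all the disc faces of index zero.

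A circle of a state is now trivial in $N$ if and only if all the faces that it encloses are discs of index zero. The only other faces of index zero are annuli. A circle which encloses an annular face also encloses a Seifert circle, hence a face of odd index by lemma \ref{parity}. So the circles which are non-trivial in $N$ are exactly the essential ones.
\end{proof}

Call a homology \emph{even} if it vanishes in all odd degrees $i$. By lemma \ref{track}, it suffices to prove the following.

\begin{prop}\label{main}
If $D$ is carried by a track with neighbourhood $N$ and $\HH(D;N)$ is even, then $D$ is braid-like isotopic to a diagram without crossings.
\end{prop}

\subsection{A criterion for factorising a braid}

We consider tangle diagrams in a rectangle, with ends at the bottom and at the top. In a product, the right factor is placed below the left one. A \emph{matching} is an isotopy class of tangle diagrams without crossings or closed components. We write $\one$ for the identity matching, and $\cap_p$ and $\cup_p$ for the cap and the cup joining the positions $p$ and $p+1$.

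\begin{defi}
For a tangle diagram $U$ and a matching $m$, the complex $M_m(U)$ is spanned by the states of $U$ whose arcs form $m$, with a sign on each closed circle. Its differential is given by the same rule as $d_{Kh}$, where $\tau$ is the sum of the signs of the closed circles. If $U$ has as many ends at the top as at the bottom, we write $K(U)$ for the homology of $M_\one(U)$.
\end{defi}

We ignore overall shifts of degree. The space $K(U)$ is known as sutured Khovanov homology (see \cite{GN}). If $U$ and $U'$ both have $r$ ends at the top and $r$ at the bottom, a state of $UU'$ forms $\one$ only when both of its halves do. Hence
\begin{equation}\label{kunneth}
K(UU')\cong K(U)\otimes K(U').
\end{equation}

\begin{lemma}\label{insertion}
Let $W[U]$ denote the result of inserting $U$ into a hole in a fixed tangle diagram $W$. If $K(W[m])=0$ for every matching $m$ such that $M_m(U)$ is not acyclic, then $K(W[U])=0$.
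\end{lemma}

\begin{proof}
We use Bar-Natan's complex of a tangle in the category of dotted cobordisms, with delooping and Gaussian elimination \cite{BN1,BN2}. By delooping, every object is a sum of matchings. The morphisms between two matchings have a basis made of unions of discs with at most one dot each. With a suitable sign convention for the degree, all these basis elements have positive degree, except the identities. So taking the coefficient of the identity of $m$ defines an additive functor to vector spaces. This functor sends the complex of $U$ to $M_m(U)$.

A matrix entry of the differential with a non-zero coefficient on an identity is invertible. Eliminate such entries until none is left. The above functors then have zero differential on the resulting complex, so it contains only matchings $m$ for which $M_m(U)$ is not acyclic. Homotopy equivalences are preserved by gluing tangles. Hence $M_\one(W[U])$ is homotopy equivalent to a complex with a finite filtration whose quotients are sums of complexes $M_\one(W[m])$ for such $m$. These are acyclic.
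\end{proof}

The braid group $B_r$ acts on a disc with $r$ marked points on a horizontal line. Let $b_p$ be the segment joining the points $p$ and $p+1$. For two arcs ending at marked points, let $I$ denote their minimal number of interior intersections under isotopy, plus one half for each common end. The theorem of Khovanov and Seidel \cite[Theorem 1.1]{KS} says that, for $u\in B_r$ and $1\le p,p'<r$,
\begin{equation}\label{KS}
\dim K(\cap_p\,u\,\cup_{p'})=2\,I\big(b_p,u(b_{p'})\big).
\end{equation}
They state it for the homology of ${}_pP\otimes R_u\otimes P_{p'}$, where $R_u$ is their complex of bimodules, so let us recall why this complex is $M_\one(\cap_p\,u\,\cup_{p'})$ (compare \cite{AGW}). Both are cubes indexed by the states of a word for $u$. If the crossings smoothed against the orientation have positions $p_1,\dots,p_t$, the corresponding vertex of their cube is ${}_pP_{p_1}\otimes{}_{p_1}P_{p_2}\otimes\dots\otimes{}_{p_t}P_{p'}$. The space of paths ${}_aP_b$ is $\Q[X]/(X^2)$ if $a=b$, is $\Q$ if $|a-b|=1$, and is zero otherwise. It is thus $M_\one(\cap_a\cup_b)$. Their edge maps are the multiplication of paths and the dual comultiplication, which become our merging and splitting rules when $1$ and $X$ are read as $-$ and $+$. The convention for positive crossings is immaterial, since the right side of \eqref{KS} is unchanged by taking mirror images.

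\begin{lemma}\label{factor}
Let $\beta\in B_n$ and $0<a,a'<n$. Divide the lower ends into two blocks of sizes $a$ and $n-a$, and the upper ends into two blocks of sizes $a'$ and $n-a'$. Call a matching \emph{tight} if none of its arcs has both ends in the same block. If $M_m(\beta)$ is acyclic for every tight $m\neq\one$, then
\[
\beta\in(B_{a'}\times B_{n-a'})\,(B_a\times B_{n-a}).
\]
\end{lemma}

\begin{proof}
Take a disc with $n+4$ marked points, and a rectangle $R$ in it containing the first $n$ points and the segments $b_1,\dots,b_{n-1}$. Represent $\beta$ by a diffeomorphism supported in $R$. Let $\lambda$ and $\lambda'$ be disjoint vertical segments across $R$, with respectively $a$ and $a'$ marked points on their left. Extend them outside $R$ to disjoint arcs $\alpha$ and $\alpha'$ whose ends are the last four marked points. Choose $u,v\in B_{n+4}$ with $\alpha=u(b_1)$ and $\alpha'=v(b_1)$, and put
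\[
W[U]=\cap_1\,v^{-1}\,\overline U\,u\,\cup_1 ,
\]
where $\overline U$ is $U$ with four vertical strands added on the right.

By \eqref{KS}, we have $\dim K(W[\one])=2I(\alpha',\alpha)=0$. Suppose that $m$ has an arc with both ends in one lower block. Taking an innermost such arc, we get $\overline m=m'\cap_p$ with $p<n$ and $p\neq a$. Then
\[
W[m]=(\cap_1v^{-1}m')(\cap_p\,u\,\cup_1).
\]
As $b_p$ is disjoint from $\alpha$, formulas \eqref{KS} and \eqref{kunneth} give $K(W[m])=0$. The same holds if $m$ has an arc with both ends in one upper block, using the factor $\cap_1v^{-1}\cup_p$ and the arc $\alpha'$. Lemma \ref{insertion} now gives $K(W[\beta])=0$, that is $I(\alpha',\beta(\alpha))=0$.

Isotope $\beta$ inside $R$ so that $\beta(\lambda)$ meets $\lambda'$ transversally in as few points as possible. Suppose that they still meet. The arcs $\alpha'$ and $\beta(\alpha)$ have no common end, so by the bigon criterion they bound a bigon without marked points. Its sides lie on $\lambda'$ and $\beta(\lambda)$, so it lies in $R$, contradicting minimality.

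Thus $\lambda$ and $\beta(\lambda)$ lie in the same half of $R\setminus\lambda'$. They have the same ends and the same number of marked points on their left. Some $\beta'\in B_{a'}\times B_{n-a'}$, supported in this half, therefore sends $\lambda$ to $\beta(\lambda)$. Then $\beta'^{-1}\beta$ fixes $\lambda$, so it belongs to $B_a\times B_{n-a}$.
\end{proof}

\subsection{The homology along a large branch}

A branch is \emph{large} if it goes from a merge to a fork. In this subsection, $D$ is carried by a track with neighbourhood $N$ and with a large branch of width $n$. Let $a$ and $n-a$ be the widths of the left and right branches entering it, and $a'$ and $n-a'$ those of the branches leaving it.

In every other branch, cut $N$ along one tie which avoids the crossings. The resulting \emph{pieces} are discs, and $D$ is a braid in each of them. The copies of the cutting ties in the boundary of a piece are its \emph{sides}. Let $Q$ be the piece containing the large branch, and $\beta\in B_n$ the braid in $Q$. The four sides of $Q$ divide the ends of $\beta$ into the blocks of lemma \ref{factor}.

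For a tight matching $m$, let $\gamma_m$ be the system of circles obtained from $D$ by replacing $\beta$ with $m$ and smoothing all other crossings according to the orientation. In particular $\gamma_\one=\Sei(D)$.

Call a circle in $N$ \emph{tight} if it meets the cutting ties and none of its arcs in a piece returns to the side where it started. The surface $N$ is homotopy equivalent to the graph with one vertex for each piece and one edge for each cutting tie, and a tight circle gives a cyclically reduced path in this graph. Hence a tight circle is non-trivial. Any circle isotopic to it meets the cutting ties at least as often, and in case of equality gives the same cyclic path up to reversal. All circles of $\gamma_m$ are tight.

\begin{lemma}\label{local}
Put signs on the circles of $\gamma_m$ so that isotopic circles have equal signs, and let $\psi\in\Lambda(N)$ be their signed sum. Then $\CC_\psi(D;N)\cong M_m(\beta)$.
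\end{lemma}

\begin{proof}
Let $\Psi(S)=\psi$. There is no cancellation in the sum defining $\psi$, so $S$ has at least as many circles as $\gamma_m$ in each isotopy class. Select that many. The selected circles meet the cutting ties at least as often as $\gamma_m$, which already passes through all the points of $D$ on these ties. So they are tight and give the same cyclic paths as $\gamma_m$. The other circles of $S$ lie inside pieces and are trivial. In particular, the signs of the selected circles are the prescribed ones.

In each piece, $S$ and $\gamma_m$ thus have the same number of arcs between any two sides. These numbers determine the matching, because the arcs are disjoint and none returns to its own side. So the arcs of $S$ form $m$ in $Q$ and the identity in the other pieces. The only state of a braid which forms the identity is the oriented one. We conclude that the generators of $\CC_\psi(D;N)$ correspond exactly to those of $M_m(\beta)$. Between two such generators, the sum of the signs of the non-trivial circles is constant, so the two incidence rules agree. The signs agree too if the crossings of $Q$ come last in the ordering.
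\end{proof}

\begin{lemma}\label{split}
If $\HH(D;N)$ is even, then $\beta\in(B_{a'}\times B_{n-a'})(B_a\times B_{n-a})$.
\end{lemma}

\begin{proof}
By hypothesis,
\begin{equation}\label{positive}
E(D;N)=\sum_\psi\dim\HH_\psi(D;N)\,x^\psi .
\end{equation}
We first show that each component of $D$ is homotopic in $N$ to a power of a Seifert circle.

Let $\zeta$ be an embedded oriented cycle of the track followed by exactly $k\geq1$ Seifert circles. Reverse the orientation of these $k$ circles, keep that of the other Seifert circles, and read orientations as signs. Isotopic Seifert circles follow the same oriented cycle, so they get the same sign. Let $\psi$ be the signed sum. Lemma \ref{local} gives $\HH_\psi(D;N)\cong K(\beta)=\Q$. The image of $\psi$ in $H_1(N;\Z)$ is $[D]-2k[\zeta]$. As the coefficients in \eqref{positive} are non-negative, this class occurs in the image of $E(D;N)$. By lemma \ref{trace}, there is a sublink $D_\zeta$ with $[D_\zeta]=k[\zeta]$.

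The class of a component of $D$ is a non-zero combination of branches with non-negative coefficients, which count its passages along them. So every component of $D_\zeta$ runs only along $\zeta$. The sublinks $D_\zeta$ for different $\zeta$ therefore have no common component. Their classes add up to $[\Sei(D)]=[D]$, so every component of $D$ belongs to one of them. This proves the claim.

It follows that $D$ is homotopic in $N$ to a diagram lying in disjoint thin annuli around the Seifert circles. By lemma \ref{trace} and \eqref{positive}, the space $\HH_\psi(D;N)$ vanishes unless $\psi$ is a combination of isotopy classes of Seifert circles.

Now let $m\neq\one$ be tight. It has an arc joining the two lower sides of $Q$. The circle of $\gamma_m$ containing this arc is tight and crosses cutting ties in both directions, so it is not isotopic to a Seifert circle. Apply lemma \ref{local} with all signs equal to plus. We find that $M_m(\beta)$ is acyclic, and lemma \ref{factor} concludes the proof.
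\end{proof}

\subsection{Proof of proposition \ref{main}}

We argue by induction on the sum of the widths of the branches.

Suppose first that the track has a vertex. Among the branches with vertices, take one of maximal width $n$. It cannot start at a fork or end at a merge, since there would be a wider branch next to it. So it is large, and lemma \ref{split} applies. By braid-like moves inside $Q$, replace $\beta$ with the product given by that lemma. Slide the lower factor into the two entering branches and the upper factor into the two leaving branches. By lemma \ref{surface}, the homology in $N$ is still even.

The large branch now contains $n$ parallel strands. Slit $N$ upwards from the lower cusp, between the strands $a$ and $a+1$, and downwards from the upper cusp, between the strands $a'$ and $a'+1$. If $a=a'$, let the slits meet; the large branch disappears and the adjacent branches are joined in pairs. If $a\neq a'$, let the slits pass each other; the large branch is replaced by a branch of width $|a-a'|<n$. In both cases the diagram is carried by a new track with a smaller sum of widths. Let $N'\subset N$ be its neighbourhood. The slits start on $\partial N$, so they cannot enter a disc of $N$ bounded by a circle of $N'$. Hence the same circles are trivial in $N$ and in $N'$, and the homology in $N'$ is even. The induction hypothesis applies.

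Suppose now that the track has no vertex. Then $N$ is a disjoint union of annuli, each containing a closed braid, and $\HH(D;N)$ is the tensor product of their annular homologies. Each factor has positive Euler characteristic by lemma \ref{trace}, hence a non-zero even part. So each factor is even. It remains to see that a braid $\beta\in B_n$ with even annular homology is trivial. We follow the argument of Baldwin and Grigsby \cite{BG}, which rests on an observation of Plamenevskaya \cite{Pl}.

By a theorem of Dehornoy \cite{De}, a non-trivial braid in $B_n$ is represented by a word in which some generator $\sigma_p$ occurs, always with the same exponent $\pm1$. Suppose that $\beta$ is given by such a word. Taking the mirror image dualises the complex and changes $i$ to $-i$, so we may assume that the exponent is $-1$. Let $F$ be the annulus and $S_0$ the Seifert state with all signs plus. It is the only enhanced state with $\tau_F\geq n$, so it spans the smallest step of the filtration of the Khovanov complex. Since the annular homology is even, the spectral sequence of this filtration degenerates. Therefore $S_0$ is not a boundary for $d_{Kh}$.

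Let $S_1$ be obtained from the Seifert state by changing the smoothing of one crossing $\sigma_p^{-1}$, again with all signs plus. This crossing is $A$--smoothed in $S_1$, and changing it back gives $S_0$. The other $A$--smoothed crossings of $S_1$ are positive, so they are not in position $p$. Each of them joins two distinct circles of $S_1$, and merging two circles with plus signs gives zero. Thus $d_{Kh}S_1=\pm S_0$, a contradiction.

All the braids are therefore trivial, and the braid relations remove their crossings. This proves proposition \ref{main}, and with it theorem \ref{Th2}.\qed

\end{document}
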